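\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ccS}{\mathscr S}
\newcommand{\hS}{\widehat S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
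\newcommand{\Det}{\operatorname{Det}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}

\title[The Eyring--Kramers formula for one dimensional SPDEs]
{A short proof of the Eyring--Kramers formula for one dimensional SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barret's Eyring--Kramers formula for the expected
transition times of a reaction-diffusion equation on an interval, perturbed by
a small space-time white noise. The proof uses neither a finite dimensional
approximation nor large deviations for trajectories. It covers any number of
wells and saddles and improves the error term to $O(\sqrt\e)$. We also identify
a term which has to be added to the formula when the target omits a low minimum.
\end{abstract}

\subjclass[2020]{60H15; 60J46, 35K57}
\keywords{Metastability, Eyring--Kramers formula, stochastic Allen--Cahn
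equation, Dirichlet form, coupling}
\maketitle

\section{Introduction}

A gradient system perturbed by a weak noise stays for a long time near a local
minimum of its energy, and then crosses a saddle to reach another one. The
formula of Eyring \cite{Ey} and Kramers \cite{Kr} gives the expected waiting
time up to a factor tending to one. This article concerns that formula for the
equation
\begin{equation}\label{eq:spde}
\partial_tu=\gamma\,\partial_{xx}u-V'(u)+\sqrt{2\e}\,W,\qquad x\in[0,1],\ t>0,
\end{equation}
with Dirichlet or Neumann boundary conditions. Here $\gamma>0$, $W$ is a
space-time white noise, and the energy is
\[
S(y)=\int_0^1\Big(\frac\gamma2\,y'(x)^2+V(y(x))\Big)\dd x .
\]

Faris and Jona-Lasinio \cite{FJ} found the exponential scale of the transitions
for the quartic double well, and Maier and Stein \cite{MS} computed the
prefactor formally. In finite dimension the formula was proved by Bovier,
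Eckhoff, Gayrard and Klein \cite{BEGK} through capacities. Barret \cite{Ba},
building on \cite{BBM}, treated \eqref{eq:spde} with any number of wells by
finite differences. Independently, Berglund and Gentz \cite{BG} treated bistable
potentials, including bifurcations, by a Galerkin scheme. Both proofs estimate
capacities uniformly in the dimension and then pass to the limit in the hitting
times. Both also need large deviations for the trajectories, and the results of
Martinelli, Olivieri and Scoppola \cite{MOS} on the loss of memory of the initial
condition. Recently Brooks and Di Ges\`u \cite{BD} worked directly in infinite
dimension. They obtain sharp asymptotics for a different quantity, the spectral
gap, in the case of two wells.

Our aim is to prove the theorem of \cite{Ba} directly, from textbook facts on
\eqref{eq:spde} and on Gaussian measures. The main simplification is to compute
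first the expected time spent \emph{near the starting minimum} before the
transition. As a function of the initial condition, this quantity is bounded and
has its supremum near that minimum, whatever the other wells are. A local
coupling therefore shows that it is almost constant near each minimum. Its value
then follows from the Cauchy--Schwarz inequality and one Gaussian identity at
the saddles. The time spent elsewhere only has to be estimated on the
exponential scale. No discretization, eigenvalue asymptotics, pathwise large
deviations, Morse--Smale theory or bounds on equilibrium potentials are needed.

Several ingredients are borrowed. The test function of Section \ref{ssec:upper}
is that of \cite{BEGK}, and the electrical network is that of \cite{Ba}; see also
Avelin and Julin \cite{AJ}. Capacities are written as Gaussian expectations by
Berglund, Di Ges\`u and Weber \cite{BDW}. The Gaussian measure that we attach to
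a saddle appears in \cite{BD}, which is the closest work to our Sections
\ref{sec:gibbs} and \ref{ssec:upper}. Moving a Gaussian measure along a path, as
in Section \ref{ssec:lower}, is an idea of Menz and Schlichting \cite{MeSc}.
Lemma \ref{lem:harnack} is Wang's Harnack inequality \cite{Wa}, proved by the
coupling of \cite{ATW}; see \cite{DRW} for SPDEs. Lemma \ref{lem:flat} is an
elementary local version of the contraction argument of \cite{MOS}, and the
repeated trials of Lemma \ref{lem:low} are in the spirit of Freidlin and Wentzell
\cite{FW}.

Section \ref{sec:results} contains the assumptions, the theorem and a sketch of
the proof. Section \ref{sec:gibbs} describes the invariant measure and Section
\ref{sec:initial} the dependence on the initial condition. Section \ref{sec:cond}
compares the Dirichlet form with a finite network. The transition time is
computed in Section \ref{sec:est}.

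We write $\norm\cdot$ and $\bra{\cdot,\cdot}$ for the norm and the scalar product
of $L^2(0,1)$, and we fix $\alpha\in(0,\frac12)$. The spaces $E$ and $H^1_{bc}$
are $C([0,1])$ and $H^1(0,1)$ in the Neumann case, and their subspaces of
functions vanishing at $0$ and $1$ in the Dirichlet case. $C^2_{bc}$ is the space
of $C^2$ functions satisfying the boundary conditions. Unless stated otherwise,
the topology is the uniform one. The letters $C,c$ denote positive constants
which may change from line to line. They may depend on the radii fixed below but
not on $\e$, which is always taken small enough.

\section{Results}\label{sec:results}

\subsection{The Equation}

The assumptions are those of \cite{Ba}.

\begin{assumption}\label{hyp:V}
$V$ is of class $C^3$, grows at most polynomially, and
$\liminf_{|a|\to\infty}V''(a)>0$.
\end{assumption}

By convexity at infinity, $V'$ also grows at most polynomially, and there are
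$\kappa,m>0$ such that
\begin{equation}\label{eq:V}
V''\ge-\kappa,\qquad (V'(a)-V'(b))(a-b)\ge m(a-b)^2-C,\qquad
V(a)\ge\tfrac m2a^2-C .
\end{equation}
Let $\Phi_t$ be the flow of \eqref{eq:spde} for $\e=0$. We use the standard
solution theory.

\begin{proposition}[{\cite{GP}, \cite[Chapter 6]{Ce}}]\label{prop:sol}
For $y\in E$, Equation \eqref{eq:spde} has a unique mild solution $u^y$ starting
from $y$. The solutions form a continuous strong Markov process in $E$, whose
paths are continuous in $C^\alpha$ for $t>0$. For fixed $y$ and $t>0$,
$u^y_t\to\Phi_ty$ in $C^\alpha$ in probability as $\e\to0$.
\end{proposition}

The transition semigroup is denoted by $P_t$. The noise cancels in the difference
of two solutions, so \eqref{eq:V} gives
\begin{equation}\label{eq:lip}
\norm{u^y_t-u^z_t}\le e^{\kappa t}\norm{y-z}.
\end{equation}

\subsection{Stationary Points}

We set $S=+\infty$ outside $H^1_{bc}$. The sets $\{S\le s\}$ are then compact in
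$E$. For $p\in C^2_{bc}$ let
\[
S'(p)=-\gamma p''+V'(p),\qquad \cH_p=-\gamma\partial_{xx}+V''(p),
\]
where the operator carries the boundary conditions. The point $p$ is
\emph{stationary} if $S'(p)=0$. Its \emph{index} is the number of negative
eigenvalues of $\cH_p$.

\begin{assumption}\label{hyp:S}
There are finitely many stationary points, and $\cH_\psi$ is invertible at each
stationary point $\psi$.
\end{assumption}

The (local) minima of $S$ are thus the stationary points of index $0$. The flow
has the usual properties of a gradient system.

\begin{proposition}[{\cite[Chapters 3--5]{He}}]\label{prop:flow}
The map $\Phi_1:E\to H^1_{bc}$ is continuous. The orbit of a point
$y\in H^1_{bc}$ is continuous in $H^1$ and converges in $H^1$ to a stationary
point. Unless $y$ is stationary, $S$ decreases strictly along it.
\end{proposition}

For $\cH=-\gamma\partial_{xx}+q$ with $q$ continuous, the determinant is defined
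from a solution of the differential equation $\cH f=0$. In the Dirichlet case
$\Det\cH=f(1)$, where $f(0)=0$ and $f'(0)=1$. In the Neumann case
$\Det\cH=f'(1)$, where $f(0)=1$ and $f'(0)=0$. If $\cH,\cH'$ are two such
operators and $\cH'$ is invertible, the Gelfand--Yaglom formula \cite{GY,LS}
states that
\begin{equation}\label{eq:GY}
\frac{\Det\cH}{\Det\cH'}=\det\big(\cH'^{-1}\cH\big)
=\prod_{k\ge1}\frac{\lambda_k(\cH)}{\lambda_k(\cH')},
\end{equation}
where $\det$ is the Fredholm determinant and the $\lambda_k$ are the eigenvalues
in increasing order.

\subsection{Main results}\label{ssec:main}

Number the minima so that $S(\phi_1)\le S(\phi_2)\le\cdots$. Fix $l<l_0$ and put
$\cM_l=\{\phi_1,\dots,\phi_l\}$, $\phi_*=\phi_{l_0}$ and $S_*=S(\phi_*)$. Let
$\hS=\hS(\phi_*,\cM_l)$ be the infimum of $\sup_tS(p_t)$ over the continuous paths
$(p_t)$ in $E$ from $\phi_*$ to $\cM_l$. The \emph{depth} of $\phi_*$ is
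$\Delta(\phi_*)=\hS-S_*$.

The prefactor involves a graph. Its vertices are the \emph{valleys}, that is, the
connected components of the open subset $\{S<\hS\}$ of $H^1_{bc}$. Its set of
edges $\ccS$ consists of the stationary points of index $1$ and energy $\hS$. For
$\s\in\ccS$, let $-\lambda_\s$ be the negative eigenvalue of $\cH_\s$ and $e_\s$ an
associated eigenfunction with $\norm{e_\s}=1$. The edge $\s$ joins the valleys
$\s^\pm$ which contain $\s\pm se_\s$ for small $s>0$. For a function $a$ on the
valleys, set
\[
Q(a)=\sum_{\s\in\ccS}w(\s)\big(a(\s^+)-a(\s^-)\big)^2,\qquad
w(\s)=\frac{\lambda_\s}{\sqrt{|\Det\cH_\s|}} .
\]
The conductance $\cC^*$ is the minimum of $Q(a)$ over the functions equal to $1$
on the valley of $\phi_*$ and to $0$ on the valleys which meet $\cM_l$. Lemma
\ref{lem:valleys} shows that the graph is finite and that $\Delta(\phi_*)$ and
$\cC^*$ are positive. The Eyring--Kramers time is
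\[
T_\e(\phi_*)=\frac{2\pi\,e^{\Delta(\phi_*)/\e}}{\cC^*\sqrt{\Det\cH_{\phi_*}}} .
\]
We define $\Delta(\phi)$ and $T_\e(\phi)$ in the same way for every minimum
$\phi\notin\cM_l$.

The target $B$ is the union of the open balls of radius $\rho$ around the points
of $\cM_l$, for any one of the norms of $L^2$, $E$ or $C^\alpha$. Let
$\tau=\inf\{t\ge0:u_t\in B\}$. For a stationary point $\psi$ we write
$U_\psi=\{y\in E:\norm{y-\psi}_\infty\le r\}$.

A \emph{trap} is a minimum $\phi\notin\cM_l\cup\{\phi_*\}$ with $S(\phi)\le S_*$.
Let $\cT$ be the union of the balls $U_\phi$ around the traps, and let
\[
\Theta_\e=\bbE_{\phi_*}\int_0^\tau\one_{\cT}(u_t)\dd t .
\]

\begin{theorem}\label{th:main}
Let Assumptions \ref{hyp:V} and \ref{hyp:S} hold and let $l<l_0$. There is
$\rho_0>0$ such that, for all $0<\rho<\rho_0$ and all small $r>0$,
\begin{equation}\label{eq:general}
\bbE_{\phi_{l_0}}[\tau]=T_\e(\phi_{l_0})\big(1+O(\sqrt\e)\big)
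+\Theta_\e\big(1+O(e^{-c/\e})\big).
\end{equation}
If there is no trap, or more generally if $\Delta(\phi)<\Delta(\phi_{l_0})$ for
every trap $\phi$, then
\begin{equation}\label{eq:EK}
\bbE_{\phi_{l_0}}[\tau]=
\frac{2\pi\,e^{(\hS-S(\phi_{l_0}))/\e}}{\cC^*\sqrt{\Det\cH_{\phi_{l_0}}}}
\big(1+O(\sqrt\e)\big).
\end{equation}
If $V$ is of class $C^4$, then $O(\sqrt\e)$ can be replaced by $O(\e)$.
\end{theorem}

\begin{corollary}
If the stationary points are two minima $\phi_1,\phi_2$ and one saddle $\s$, the
hitting time of a small ball around $\phi_1$ satisfies
\[
\bbE_{\phi_2}[\tau]=\frac{2\pi}{\lambda_\s}
\sqrt{\frac{|\Det\cH_\s|}{\Det\cH_{\phi_2}}}\;
e^{(S(\s)-S(\phi_2))/\e}\big(1+O(\sqrt\e)\big).
\]
\end{corollary}

\begin{remark}
Theorem 2.6 of \cite{Ba} (we refer to the arXiv version) asserts \eqref{eq:EK} for
all $l<l_0$, with the error $O(\sqrt\e\,|\ln\e|^{3/2})$ and with no condition on
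traps. In that generality the formula is false; Section \ref{ssec:proof} ends
with a counterexample. The finite dimensional theorem of \cite{BEGK} assumes that
there is no trap. Formula \eqref{eq:general} holds for all $l<l_0$. It shows that
the assertion of \cite{Ba} is true exactly when $\Theta_\e$ is absorbed by its
error term.
\end{remark}

\begin{remark}
The other differences with \cite{Ba} concern conventions.
\begin{enumerate}
\item The exponent is printed there as $\hS/\e$, which presumes
$S(\phi_{l_0})=0$; compare Corollary 2.7 there. The two initial conditions in the
definition of $\Det$ are interchanged there; ours are those for which
\eqref{eq:GY} holds.
\item The vertices of the graph are the minima in \cite{Ba}. Minima of the same
valley must be identified for the ends of an edge to be well defined. Points of
$\ccS$ which lie on no optimal path do not affect $\cC^*$.
\item The target in \cite{Ba} is an $L^2$ ball intersected with a bounded set of
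$H^1$. The solution is not in $H^1$ at positive times, and Sections 3.2 and 4 of
\cite{Ba} use uniform and H\"older balls. We cover the three norms. Since $\tau$
is monotone in the target, \eqref{eq:EK} also holds for every target lying
between the H\"older balls and the $L^2$ balls.
\end{enumerate}
\end{remark}

\subsection{Sketch of proof of Theorem \ref{th:main}}

Throughout the article we use the notation
\[
Gf(y)=\bbE_y\int_0^\tau f(u_t)\dd t,\qquad U=U_{\phi_*},\qquad
v=G\one_U,\qquad \bar v=\sup_Ev .
\]
The proof has three steps.
\begin{enumerate}
\item The function $v$ is constant near each minimum, up to an error which is
exponentially small compared with $\bar v$ (Section \ref{sec:initial}).
\item The Dirichlet form is comparable from both sides with
$e^{-\hS/\e}Q/2\pi$ (Section \ref{sec:cond}). Together with the first step, this
gives $v(\phi_*)\sim T_\e(\phi_*)$ (Section \ref{ssec:well}).
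\item The time spent outside $U\cup\cT$ is negligible (Section \ref{ssec:else}).
\end{enumerate}
The radius $\rho_0$ comes from Proposition \ref{prop:upper}. We decrease it so
that the $L^2$ balls of radius $\rho_0$ around the stationary points are disjoint.
Then $\rho<\rho_0$ is arbitrary, and $r$ is small compared with $\rho_0$ and with
the constants of the problem.

\section{The Gibbs measure}\label{sec:gibbs}

\subsection{Gaussian representation}

Let $A=-\gamma\partial_{xx}+m$ and let $\nu_\e$ be the centered Gaussian measure
with covariance $\e A^{-1}$. It is carried by $E\cap C^\alpha$. Define the finite
measure
\[
\mu(\mathrm dy)=\frac1{\sqrt{\Det A}}
\exp\Big(-\frac1\e\int_0^1\big(V(y)-\tfrac m2y^2\big)\dd x\Big)\nu_\e(\mathrm dy).
\]
We use two classical facts. First, the process started from $\mu$ is stationary
and its law is invariant under time reversal \cite{Fu,Za}. (This is usually stated
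for Lipschitz $V'$. In general, continue $V$ quadratically outside $[-n,n]$. The
solution is unchanged while $\norm{u_t}_\infty\le n$, and the densities converge
boundedly as $n\to\infty$.) The event that a path avoids $B$ during $[0,t]$ is
invariant under time reversal. Hence
\begin{equation}\label{eq:sym}
\int f\,Gg\dd\mu=\int g\,Gf\dd\mu\qquad(f,g\ge0).
\end{equation}
Second, $\limsup_{\e\to0}\e\ln\mu(F)\le-\inf_FS$ for closed $F\subset E$. This is
Schilder's theorem for $\nu_\e$ \cite[\S4.9]{Bo} combined with the upper bound in
Varadhan's lemma \cite[\S4.3]{DZ}, which applies because $V(a)-\frac m2a^2$ is
bounded below. As the sublevel sets of $S$ are compact,
\begin{equation}\label{eq:tail}
\mu(F)\le e^{-(s+c)/\e}\quad\text{if $F$ is closed and disjoint from $\{S\le s\}$.}
\end{equation}

Let $\psi$ be a stationary point of index $0$ or $1$. Let $Y_\psi$ be a centered
Gaussian variable with covariance $|\cH_\psi|^{-1}$, and put
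$h_\psi=\sqrt\e\,Y_\psi$. Since $|\cH_\psi|-A$ is bounded and $A^{-1}$ is of trace
class, the law of $h_\psi$ has the density
\begin{equation}\label{eq:dens}
\det\big(A^{-1}|\cH_\psi|\big)^{1/2}
\exp\big(-\bra{h,(|\cH_\psi|-A)h}/2\e\big)
\end{equation}
with respect to $\nu_\e$ \cite[\S6.4]{Bo}. By Fernique's theorem,
$\norm{Y_\psi}_{C^\alpha}$ has Gaussian tails. Finally, set
\[
R_p(h)=\int_0^1\big(V(p+h)-V(p)-V'(p)h-\tfrac12V''(p)h^2\big)\dd x .
\]

\begin{lemma}\label{lem:gauss}
Let $h=h_\psi$. For $p\in C^2_{bc}$ and $F\ge0$,
\begin{gather}
\int F\dd\mu=|\Det\cH_\psi|^{-1/2}\;\bbE\big[F(p+h)\,e^{-J/\e}\big],
\label{eq:shift}\\
J=S(p)+\bra{S'(p),h}+\tfrac12\bra{h,(\cH_p-|\cH_\psi|)h}+R_p(h).\notag
\end{gather}
Moreover, for every small $r>0$,
\begin{equation}\label{eq:laplace}
\bbE\big[e^{\pm R_\psi(h)/\e};\ \norm h_\infty\le r\big]=1+O(\sqrt\e),
\end{equation}
and the error is $O(\e)$ if $V$ is of class $C^4$.
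\end{lemma}

\begin{proof}
Translate $\nu_\e$ by $p$. By the Cameron--Martin formula, the exponent in the
definition of $\mu$ becomes $-1/\e$ times
\begin{multline*}
\int_0^1\big(V(p+h)-\tfrac m2(p+h)^2\big)\dd x+\bra{Ap,h}+\tfrac12\bra{Ap,p}\\
=S(p)+\bra{S'(p),h}+\tfrac12\bra{h,(\cH_p-A)h}+R_p(h).
\end{multline*}
Now change the covariance by \eqref{eq:dens}. The operator
$\cH_\psi^{-1}|\cH_\psi|$ is the identity or a reflection, so \eqref{eq:GY} gives
$\det(A^{-1}|\cH_\psi|)=|\Det\cH_\psi|/\Det A$. This proves \eqref{eq:shift}.

On the event $\norm h_\infty\le r$ we have
$|R_\psi(h)|/\e\le C\sqrt\e\norm{Y_\psi}_\infty^3\le Cr\norm{Y_\psi}_\infty^2$, with
$C$ independent of $r\le1$. Therefore
\[
|e^{\pm R_\psi(h)/\e}-1|\le
C\sqrt\e\,\norm{Y_\psi}_\infty^3\,e^{Cr\norm{Y_\psi}_\infty^2},
\]
and \eqref{eq:laplace} follows from Fernique's theorem. If $V$ is $C^4$, expand
the exponential one order further. The linear term contributes $O(\e)$, because
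$h$ is symmetric and $R_\psi(h)+R_\psi(-h)=O(\norm h_\infty^4)$.
\end{proof}

Every error $O(\sqrt\e)$ below comes from \eqref{eq:laplace}, so we shall not
mention the $C^4$ case again. Take $p=\psi$ in the lemma. At a minimum $\phi$ we
get
\begin{equation}\label{eq:mass}
\mu(U_\phi)=\frac{e^{-S(\phi)/\e}}{\sqrt{\Det\cH_\phi}}\big(1+O(\sqrt\e)\big).
\end{equation}
At $\s\in\ccS$, the variable $\xi=\bra{h_\s,e_\s}$ is independent of
$h_\s-\xi e_\s$ and has the density
$n_\s(s)=\sqrt{\lambda_\s/2\pi\e}\;e^{-\lambda_\s s^2/2\e}$. Here
$J=\hS-\lambda_\s\xi^2+R_\s(h_\s)$, so that
\begin{equation}\label{eq:saddle}
\e\int F\dd\mu=\frac{w(\s)}{2\pi}\,e^{-\hS/\e}\;
\bbE\Big[\frac{F(\s+h_\s)}{n_\s(\xi)^2}\,e^{-R_\s(h_\s)/\e}\Big].
\end{equation}
This identity gives the sharp constant in both bounds of Section \ref{sec:cond}.

\subsection{Dirichlet form}

The semigroup $P_t$ is symmetric and strongly continuous on $L^2(\mu)$. Let $L$ be
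its generator and
\[
\cE(f)=\lim_{t\to0}\frac1t\int f\,(f-P_tf)\dd\mu
\]
its Dirichlet form. The domain $\cF=\{f\in L^2(\mu):\cE(f)<\infty\}$ is a Hilbert
space. A \emph{cylinder function} is a function
$f(y)=F(\bra{y,p_1},\dots,\bra{y,p_n})$, where $p_i\in C^2_{bc}$ and $F$ is smooth
and bounded with bounded derivatives. Its $L^2$ gradient is denoted by $\nabla f$.

\begin{lemma}\label{lem:core}
Cylinder functions belong to the domain of $L$, are dense in $\cF$, and satisfy
$\cE(f)=\e\int\norm{\nabla f}^2\dd\mu$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to the semimartingales $\bra{u_t,p_i}$. It shows that
$f(u_t)-\int_0^tLf(u_s)\dd s$ is a martingale, where $Lf$ grows polynomially in
$\norm y_\infty$ and hence lies in $L^2(\mu)$. It also gives
$L(f^2)=2fLf+2\e\norm{\nabla f}^2$. Integrating this against $\mu$ gives the
formula for $\cE(f)$.

Let $\cF_0$ be the closure of the cylinder functions in $\cF$. Let $f$ be bounded
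and Lipschitz for $\norm\cdot$. Projecting on finitely many Fourier modes and
mollifying, we write $f$ as a bounded pointwise limit of cylinder functions with
uniformly bounded gradients. These converge weakly in $\cF$, so $f\in\cF_0$. By
\eqref{eq:lip}, $P_tf$ is again bounded and Lipschitz. Such $f$ are dense in
$L^2(\mu)$ and $P_t:L^2(\mu)\to\cF$ is continuous for $t>0$, so
$P_tL^2(\mu)\subset\cF_0$. Finally $P_tf\to f$ in $\cF$ as $t\to0$ for every
$f\in\cF$.
\end{proof}

\section{Initial condition}\label{sec:initial}

\subsection{Coupling}

\begin{lemma}\label{lem:harnack}
Let $C_1=e^{2\kappa}/4$. For $y,z\in E$, bounded $f\ge0$, $q>1$, $t\ge1$ and Borel
sets $F\subset E$,
\begin{align}
P_1f(y)&\le\big(P_1f^q(z)\big)^{1/q}\exp\frac{C_1\norm{y-z}^2}{(q-1)\e},
\label{eq:harnack}\\
|P_1f(y)-P_1f(z)|&\le C\e^{-1/2}\norm{y-z}\,\sup f,\label{eq:tv}\\
P_t(y,F)&\ge P_t(z,F)^2\,e^{-2C_1\norm{y-z}^2/\e}.\label{eq:reach}
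\end{align}
\end{lemma}

\begin{proof}
On $[0,1)$, solve path by path the equation
\[
\partial_t\zeta=\gamma\partial_{xx}\zeta-\big(V'(u^z+\zeta)-V'(u^z)\big)
-\frac\zeta{1-t},\qquad\zeta_0=y-z .
\]
Since $V''\ge-\kappa$, the maximum principle excludes blow-up, and the energy
estimate gives $\norm{\zeta_t}\le e^{\kappa}(1-t)\norm{y-z}$. The process
$u^z+\zeta$ starts from $y$, equals $u^z$ at time $1$, and solves \eqref{eq:spde}
with an additional adapted drift of norm at most $e^\kappa\norm{y-z}$. By
Girsanov's theorem, $P_1f(y)=\bbE[Mf(u^z_1)]$, where $M$ is the stochastic
exponential of a martingale with bracket at most $2C_1\norm{y-z}^2/\e$. Thus
$\bbE M=1$ and
\[
\bbE M^k\le\exp\big(k(k-1)C_1\norm{y-z}^2/\e\big)\qquad(k>1).
\]
H\"older's inequality gives \eqref{eq:harnack}. The bound
$\bbE|M-1|\le(\bbE M^2-1)^{1/2}$ gives \eqref{eq:tv} if $\norm{y-z}\le\sqrt\e$, and
otherwise \eqref{eq:tv} is trivial. For \eqref{eq:reach}, exchange $y$ and $z$ in
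\eqref{eq:harnack} and take $q=2$ and $f=P_{t-1}\one_F$, so that $f^2\le f$.
\end{proof}

\subsection{A rough bound}

\begin{lemma}\label{lem:rough}
There are constants $\vartheta<1$, $C_0$ and $C_2$ such that, for all $y\in E$,
\[
\bbE_y\norm{u_1}\le\vartheta\norm y+C_0,\qquad
\bbE_y[\tau]\le\norm y+e^{C_2/\e}.
\]
\end{lemma}

\begin{proof}
Let $Z$ solve \eqref{eq:spde} with $V=0$ and $Z_0=0$, and let $X=u-Z$. By
\eqref{eq:V},
$\frac{\mathrm d}{\mathrm dt}\norm X^2\le-m\norm X^2+C(1+\norm{V'(Z)}^2)$.
This gives the first bound, since $Z$ is Gaussian and $V'$ grows polynomially.

By Proposition \ref{prop:sol}, $P_1(\phi_1,B)\to1$. By \eqref{eq:reach} we can
therefore choose $C_2$ such that $e^{C_2/\e}P_1(y,B)\ge C_0+1$ whenever
$(1-\vartheta)\norm y\le C_0+1$. Then $\Psi(y)=\norm y+e^{C_2/\e}$ satisfies, for
all $y$,
\[
P_1(\one_{B^c}\Psi)(y)\le\vartheta\norm y+C_0+e^{C_2/\e}\big(1-P_1(y,B)\big)
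\le\Psi(y)-1 .
\]
Iterating, we obtain $\bbE_y\min\{n\ge1:u_n\in B\}\le\Psi(y)$.
\end{proof}

By the strong Markov property at the entrance time in $U$, it follows that
\begin{equation}\label{eq:sup}
\bar v=\sup_Uv<\infty .
\end{equation}

\subsection{Uniformity near a minimum}

\begin{lemma}\label{lem:stay}
There is $\beta>1$ with the following property. Let $\phi$ be a minimum and let
$r$ be small. Outside an event of probability at most $e^{-c/\e}$, every solution
with $\norm{u_0-\phi}_\infty\le r$ satisfies $\norm{u_t-\phi}_\infty<\beta r$ for
all $t\le e^{c/\e}$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ be the lowest eigenvalue of $\cH_\phi$. Then
$\norm{e^{-t\cH_\phi}}_{E\to E}\le C_3e^{-\lambda t}$, by the maximum principle for
$t\le1$ and by smoothing from $L^2$ to $E$ for $t\ge1$. Let
$Z_{s,t}=\sqrt{2\e}\int_s^te^{-(t-t')\cH_\phi}W(\mathrm dt')$. Cutting this integral
at integer times and summing a geometric series, we get
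\[
\sup_{t\le n}\norm{Z_{0,t}}_\infty\le
C\max_{0\le k<n}\ \sup_{k\le t\le k+1}\norm{Z_{k,t}}_\infty .
\]
The $n$ suprema on the right have the same law. By Fernique's theorem, the left
side exceeds $r$ with probability at most $Cne^{-3c/\e}$, for some $c>0$. Take
$n=\lceil e^{c/\e}\rceil$. Outside this event, and as long as
$\norm{u_t-\phi}_\infty\le\beta r$, Duhamel's formula for the equation linearized
at $\phi$ gives
\[
\norm{u_t-\phi}_\infty\le C_3r+r+C(\beta r)^2 ,
\]
with $C$ independent of $r$. For $\beta=C_3+2$ and $r$ small this is less than
$\beta r$. We conclude by continuity.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\phi\notin\cM_l$ is a minimum, then
$|v(y)-v(\phi)|\le C/\e+e^{-c/\e}\,\bar v$ for all $y\in U_\phi$.
\end{lemma}

\begin{proof}
Let $t=1/\e$ and let $\lambda$ be as above. Outside the event of Lemma
\ref{lem:stay}, the difference $\zeta=u^y-u^\phi$ solves
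$\partial_s\zeta=-\cH_\phi\zeta+b\zeta$ up to time $t$, with $|b|\le C\beta r$. For
$r$ small this gives $\norm{\zeta_t}\le re^{-\lambda t/2}$. By the Markov property
at time $t$ and \eqref{eq:tv},
\[
|P_{t+1}v(y)-P_{t+1}v(\phi)|\le e^{-c/\e}\,\bar v .
\]
Outside the same event, neither solution visits $B$ up to time $t+1$, because
$\beta r<\rho_0$. So $|v-P_{t+1}v|\le t+1+e^{-c/\e}\bar v$ at $y$ and at $\phi$.
\end{proof}

\section{Conductance}\label{sec:cond}

\subsection{The valleys}

Let $K=\{S\le\hS\}$. We regard a function on the valleys as a function on
$\{S<\hS\}$.

\begin{lemma}\label{lem:valleys}\leavevmode
\begin{enumerate}
\item[(i)] The point $\phi_*$ is isolated in $\{S\le S_*\}$, and $\hS>S_*$. Every
valley contains a minimum.
\item[(ii)] A function $a$ on the valleys extends to a locally constant function
on $K\setminus\ccS$. There is $r_1>0$ such that, if $\s\in\ccS$, $y\in K$ and
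$0<\norm{y-\s}_\infty\le r_1$, then $\bra{y-\s,e_\s}\ne0$, and $a(y)=a(\s^\pm)$
according to the sign of this number.
\item[(iii)] $\cC^*>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be a stationary point and $\Pi$ the spectral projection of $\cH_\psi$ on
its negative eigenvalues. As $\cH_y-\cH_\psi$ is the multiplication by
$V''(y)-V''(\psi)$, on a small uniform ball around $\psi$ the function $S$ is
strictly concave along $\operatorname{Ran}\Pi$ and strictly convex along
$\ker\Pi\cap H^1_{bc}$.

(i) For $\psi=\phi_*$ this gives $S>S_*$ on a punctured ball. By compactness of the
sublevel sets, the infimum of $S$ on a small sphere is larger than $S_*$. Hence
$\hS>S_*$. An orbit which starts in a valley stays in it, together with its limit.
So the lowest stationary point of a valley minimizes $S$ on that valley, and is a
minimum.

(ii) Let $K^\circ$ be $K$ without the stationary points of energy $\hS$. For
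$y\in K^\circ$ we have $S(\Phi_1y)<\hS$, and we set $a(y)=a(\Phi_1y)$. By
Proposition \ref{prop:flow}, this is a locally constant extension of $a$ to
$K^\circ$.

Let now $\psi$ be stationary with energy $\hS$, and let $y=\psi+h\in K$, with
$h\ne0$ and $\norm h_\infty$ small. Then $\norm{\Pi h}_\infty$ is small too. By
strict convexity $\Pi h\ne0$, and then $S(\psi+\Pi h)<\hS$ by strict concavity. By
convexity again, the segment from $y$ to $\psi+\Pi h$ lies in $K^\circ$. Therefore
$a(y)=a(\psi+\Pi h)$.

A small punctured ball around $\psi$ in $\psi+\operatorname{Ran}\Pi$ lies in
$\{S<\hS\}$. It is empty if the index is $0$ and connected if the index is at least
$2$. In both cases $a$ extends to $\psi$ and remains locally constant. If the index
is $1$, it consists of two segments, which lie in the valleys $\psi^+$ and
$\psi^-$.

(iii) Suppose that a minimizer $a$ has $Q(a)=0$. By (ii) it extends to a locally
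constant function on all of $K$. The compact sets $\{a=1\}\ni\phi_*$ and
$\{a\ne1\}\supset\cM_l$ have disjoint open neighborhoods. By compactness, their
union contains $\{S\le\hS+\eta\}$ for some $\eta>0$. This contradicts the
definition of $\hS$.
\end{proof}

\subsection{Upper bound}\label{ssec:upper}

\begin{proposition}\label{prop:upper}
There is $\rho_0>0$ such that, for small $\e$, some cylinder function $g$ equals
$1$ on the $L^2$ ball of radius $\rho_0$ around $\phi_*$, vanishes on those around
the points of $\cM_l$, and satisfies
\[
\cE(g)\le\frac{\cC^*}{2\pi}\,e^{-\hS/\e}\big(1+O(\sqrt\e)\big).
\]
\end{proposition}

\begin{proof}
Let $a$ be a minimizer for $\cC^*$, extended by Lemma \ref{lem:valleys}. For
$\s\in\ccS$ choose a smooth nondecreasing function $\chi_\s$, equal to $0$ on
$(-\infty,-\e^{1/4}]$ and to $1$ on $[\e^{1/4},\infty)$, with
$\chi_\s'\le(1+\e)n_\s$. Set
\[
g_\s(y)=a(\s^-)+\big(a(\s^+)-a(\s^-)\big)\chi_\s(\bra{y-\s,e_\s}).
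\]
By \eqref{eq:saddle} and \eqref{eq:laplace},
\begin{equation}\label{eq:local}
\sum_{\s\in\ccS}\e\int_{U_\s}\norm{\nabla g_\s}^2\dd\mu
\le\frac{Q(a)}{2\pi}\,e^{-\hS/\e}\big(1+O(\sqrt\e)\big).
\end{equation}

It remains to glue these functions. In this proof, ``near'' means on an $L^2$
neighborhood which does not depend on $\e$. Finitely many disjoint compact sets
have disjoint projections on sufficiently many Fourier modes. So there is a
cylinder function taking prescribed constant values near them. Take $r_1$ so small
that the closed uniform balls of radius $r_1$ around the points of $\ccS$ are
disjoint. Choose cylinder functions $\theta_\s$ and $g_0$, independent of $\e$,
such that
\begin{itemize}
\item $\theta_\s=1$ near $K\cap\{\norm{y-\s}_\infty\le r_1/2\}$ and $\theta_\s=0$
near $K\cap\{\norm{y-\s}_\infty\ge r_1\}$;
\item $g_0$ equals the constant $a(y)$ near each $y\in K$ at uniform distance at
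least $r_1/2$ from $\ccS$.
\end{itemize}
Set $g=g_0+\sum_\s\theta_\s(g_\s-g_0)$. If $y\in K$ and
$0<\norm{y-\s}_\infty\le r_1$, then by Lemma \ref{lem:valleys}(ii) $g_\s$ equals
the constant $a(y)$ near $y$ for small $\e$. Hence $g$ equals the constant $a(y)$
near each $y\in K\setminus\ccS$ for small $\e$, and $g=g_\s$ near $\s$. Applied to
$\phi_*$ and to the points of $\cM_l$, this provides $\rho_0$.

By compactness there is an open set $\Omega\supset K$, independent of $\e$, at each
point $y$ of which either $\nabla g=0$, or $y\in U_\s$ and $\nabla g=\nabla g_\s$
for some $\s$. The contribution of $\Omega$ to $\cE(g)$ is bounded by
\eqref{eq:local}. Since $\e\norm{\nabla g}^2\le C$ everywhere, the contribution of
$\Omega^c$ is at most $Ce^{-(\hS+c)/\e}$, by \eqref{eq:tail}.
\end{proof}

\subsection{Lower bound}\label{ssec:lower}

Fix $s_0>0$ such that $s_0\norm{e_\s}_\infty\le r/2$ and $\s\pm s_0e_\s\in\s^\pm$ for
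all $\s\in\ccS$. Let $0<\delta\le r/2$. For $\psi$ as in Lemma \ref{lem:gauss} and
$p\in C^2_{bc}$, define the local average
\[
f_\psi(p)=\bbE\big[f(p+h_\psi);\ \norm{h_\psi}_\infty\le\delta\big].
\]

\begin{proposition}\label{prop:lower}
The following bounds hold uniformly in $f\in\cF$.
\begin{enumerate}
\item[(i)] If $p_0,p_1\in C^2_{bc}$ lie in the same valley and $\delta$ is small
enough, then
\[
|f_\psi(p_1)-f_\psi(p_0)|^2\le e^{(\hS-c)/\e}\,\cE(f).
\]
\item[(ii)] We have
\[
\sum_{\s\in\ccS}w(\s)\big(f_\s(\s+s_0e_\s)-f_\s(\s-s_0e_\s)\big)^2
\le2\pi e^{\hS/\e}\,\cE(f)\big(1+O(\sqrt\e)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:shift}, the map $f\mapsto f_\psi(p)$ is continuous on $L^2(\mu)$. By
Lemma \ref{lem:core} we may thus assume that $f$ is a cylinder function.

(i) Let $h=h_\psi$. Since $C^2_{bc}$ is dense in $H^1_{bc}$, we can join $p_0$ to
$p_1$ inside the valley by a polygonal path $(p_t)$ in $C^2_{bc}$. Along it
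$S\le\hS-3c$ for some $c>0$. If $\norm h_\infty\le\delta$, the exponent in
\eqref{eq:shift} at $p_t$ satisfies $J\le S(p_t)+C\delta$, which is at most $\hS-2c$
for small $\delta$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm dt}f_\psi(p_t)\Big|^2
\le C\,\bbE\big[\norm{\nabla f(p_t+h)}^2;\ \norm h_\infty\le\delta\big]
\le C\e^{-1}e^{(\hS-2c)/\e}\,\cE(f),
\]
and we integrate in $t$.

(ii) Let $h=h_\s$ and $F=\one_{U_\s}\norm{\nabla f}$. Recall that $\xi$ has the
density $n_\s$ and is independent of $h-\xi e_\s$. Integrating in the direction
$e_\s$, we get
\[
|f_\s(\s+s_0e_\s)-f_\s(\s-s_0e_\s)|
\le\int_\bbR\bbE\big[F(\s+se_\s+h)\big]\dd s
=\bbE\Big[\frac{F(\s+h)}{n_\s(\xi)}\Big].
\]
By the Cauchy--Schwarz inequality, the square of the right side is at most
\[
\bbE\Big[\frac{F(\s+h)^2}{n_\s(\xi)^2}\,e^{-R_\s(h)/\e}\Big]\;
\bbE\big[e^{R_\s(h)/\e};\ \norm h_\infty\le r\big].
\]
By \eqref{eq:saddle} and \eqref{eq:laplace}, this product equals
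\[
\frac{2\pi e^{\hS/\e}}{w(\s)}\;\e\int_{U_\s}\norm{\nabla f}^2\dd\mu\;
\big(1+O(\sqrt\e)\big).
\]
The balls $U_\s$ are disjoint, and we sum over $\s$.
\end{proof}

\section{Estimates}\label{sec:est}

\subsection{Time spent near the starting minimum}\label{ssec:well}

\begin{proposition}\label{prop:well}
We have $\bar v=T_\e(\phi_*)(1+O(\sqrt\e))$. Moreover
$v(\phi)=\bar v\,(1+O(e^{-c/\e}))$ for every minimum $\phi$ in the valley of
$\phi_*$.
\end{proposition}

\begin{proof}
The Markov property gives $v-P_tv\le\int_0^tP_s\one_U\dd s$. Multiply by $v/t$ and
integrate against the invariant measure $\mu$. This shows that $v\in\cF$ and
\begin{equation}\label{eq:energy}
\cE(v)\le\bar v\,\mu(U).
\end{equation}

\emph{Lower bound.} Let $g$ be given by Proposition \ref{prop:upper}. It equals $1$
on $U$ and vanishes on the closure of $B$. By \eqref{eq:sym},
$\int_UG|Lg|\dd\mu=\int v|Lg|\dd\mu<\infty$. So optional stopping at $\tau$ gives
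$g=-G(Lg)$ almost everywhere on $U$. By \eqref{eq:sym} and \eqref{eq:energy},
\[
\mu(U)=-\int v\,Lg\dd\mu=\cE(v,g)\le\big(\bar v\,\mu(U)\,\cE(g)\big)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:vlow}
\bar v\ge\frac{\mu(U)}{\cE(g)}
\ge\frac{2\pi e^{\hS/\e}\mu(U)}{\cC^*}\big(1-O(\sqrt\e)\big).
\end{equation}
By \eqref{eq:mass}, the right side is $T_\e(\phi_*)(1+O(\sqrt\e))$.

\emph{Upper bound.} Write $s\approx s'$ if $|s-s'|\le Ce^{-c/\e}\bar v$. By
\eqref{eq:vlow}, $\bar v$ is exponentially large, so the right side in Lemma
\ref{lem:flat} is $\approx0$. With \eqref{eq:sup}, this gives
$v(\phi_*)\approx\bar v$.

We also have $v_\psi(\phi)\approx v(\phi)$ for every minimum $\phi$ and every
$\psi$. Indeed, $\norm{h_\psi}_{C^\alpha}<\min(\delta,\rho)$ outside an event of
exponentially small probability. We then use Lemma \ref{lem:flat} if
$\phi\notin\cM_l$, and the fact that $v=0$ on $B$ if $\phi\in\cM_l$.

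By \eqref{eq:energy} and \eqref{eq:vlow}, $e^{\hS/\e}\cE(v)\le C\bar v^2$. Let $p$
be a minimum or one of the points $\s\pm s_0e_\s$, and let $\phi$ be a minimum in
the same valley as $p$. There are finitely many such pairs. For $\delta$ small,
Proposition \ref{prop:lower}(i) thus gives
\begin{equation}\label{eq:const}
v_\psi(p)\approx v_\psi(\phi)\approx v(\phi).
\end{equation}
Taking $p=\phi_*$ proves the second assertion.

Pick one minimum in each valley, choosing $\phi_*$ or a point of $\cM_l$ whenever
possible. Let $b$ be the function on the valleys given by the values of $v$ at
these minima. It vanishes on the valleys which meet $\cM_l$, so
$Q(b)\ge\cC^*v(\phi_*)^2$. By \eqref{eq:const},
$v_\s(\s\pm s_0e_\s)\approx b(\s^\pm)$. Proposition \ref{prop:lower}(ii) and
\eqref{eq:energy} now give
\[
\cC^*\bar v^2\big(1-Ce^{-c/\e}\big)
\le2\pi e^{\hS/\e}\,\bar v\,\mu(U)\big(1+O(\sqrt\e)\big).
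\]
This is the converse of \eqref{eq:vlow}.
\end{proof}

\subsection{Time spent elsewhere}\label{ssec:else}

We treat separately the energies below and above $S_*$. The set
$K_*=\{S\le S_*\}\setminus\{\phi_*\}$ is compact by Lemma \ref{lem:valleys}(i).

\begin{lemma}\label{lem:low}
There is a closed neighborhood $N$ of $K_*$, independent of $\e$, such that
$G\one_{N\setminus\cT}(\phi_*)\le e^{-c/\e}(\bar v+\Theta_\e)$.
\end{lemma}

\begin{proof}
Let $B'$ be the union of $B$ and of the uniform balls of radius $r/\beta$ around
the traps. By Lemma \ref{lem:stay}, there is $c_1>0$ such that a solution starting
in one of the latter balls stays in the interior $\cT^\circ$ of $\cT$ during a time
$t_1=e^{c_1/\e}$, with probability at least $\frac12$.

We first show that $B'$ is easy to reach from $K_*$. Let
\[
I(y)=\inf_{t\ge1}\ \limsup_{\e\to0}\big(-\e\ln P_t(y,B')\big).
\]
By \eqref{eq:reach}, Proposition \ref{prop:sol} and the Markov property at time
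$s$,
\[
I(y)\le2I(z)+2C_1\norm{\Phi_sy-z}^2\qquad(y,z\in E,\ s\ge0).
\]
So the set $\{I=0\}$ is closed, and it contains every point whose orbit converges
to one of its points. It contains the minima which lie in $K_*$, since
$P_1(\phi,B')\to1$ for these. Any other stationary point of $K_*$ is a limit of
points of smaller energy, whose orbits converge to lower stationary points. By
induction on the energy, $I$ vanishes at all the stationary points of $K_*$, and
hence on $K_*$.

Fix $0<\eta<\min(c_1,\hS-S_*)$. By \eqref{eq:reach} and compactness, there are a
time $t_0\ge1$ and a closed neighborhood $N$ of $K_*$, both independent of $\e$,
such that each $y\in N$ satisfies $P_t(y,B')\ge e^{-\eta/\e}$ for some $t\le t_0$.

Let $s_1$ be the entrance time in $N\setminus\cT^\circ$, and let $s_{k+1}$ be the
first time from $s_k+t_0$ on at which $u$ is in this set. Let $n$ be the number of
indices $k$ with $s_k<\tau$. The time spent in $N\setminus\cT$ before $\tau$ is at
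most $nt_0$. Call $k$ \emph{successful} if, for some $t\in[s_k,s_k+t_0]$, either
$u_t\in B$ or $u$ stays in $\cT^\circ$ during $[t,t+t_1]$. Given the past at time
$s_k$, this has probability at least $\frac12e^{-\eta/\e}$. If $k<n$ is successful,
the second alternative holds and $[t,t+t_1]\subset[s_k,s_{k+1}]$. Counting the
successful indices $k\le n$, we obtain
\[
\tfrac12e^{-\eta/\e}\,\bbE_{\phi_*}[n]\le1+\Theta_\e/t_1 .
\]
The lemma follows from the choice of $\eta$ and Proposition \ref{prop:well}.
\end{proof}

\begin{lemma}\label{lem:high}
For $D=E\setminus(U\cup N)$ we have $G\one_D(\phi_*)\le e^{-c/\e}\,\bar v$.
\end{lemma}

\begin{proof}
The closure of $D$ is disjoint from $\{S\le S_*\}$. By \eqref{eq:tail},
$\mu(D)\le e^{-(S_*+c_2)/\e}$ for some $c_2>0$. We have
$GP_1\one_U(y)=\bbE_y\int_0^\tau\one_U(u_{t+1})\dd t\le\bar v+1$. By the symmetry
of $P_1$ and $G$,
\[
\int_UP_1G\one_D\dd\mu=\int_DGP_1\one_U\dd\mu\le(\bar v+1)\,\mu(D).
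\]
Let $0<r'\le r$. By \eqref{eq:mass} for the radius $r'$, there is a point $z$ with
$\norm{z-\phi_*}_\infty\le r'$ and $P_1G\one_D(z)\le Ce^{-c_2/\e}\bar v$.

We transfer this bound from $z$ to $\phi_*$. Let $f=\min(G\one_D,e^{C_2/\e})$. By
Lemma \ref{lem:rough}, $G\one_D\le f+\norm\cdot$, and so
\[
G\one_D(\phi_*)\le1+P_1G\one_D(\phi_*)\le C+P_1f(\phi_*).
\]
We have $f^q\le e^{(q-1)C_2/\e}G\one_D$, and $s^{1/q}\le1+s$ for $s\ge0$. Hence
\eqref{eq:harnack} gives
\[
P_1f(\phi_*)\le\Big(1+Ce^{((q-1)C_2-c_2)/\e}\,\bar v\Big)
\exp\frac{C_1r'^2}{(q-1)\e}.
\]
The constants $C_1,C_2,c_2$ do not depend on $q$ or $r'$, and $\bar v$ is
exponentially large. It suffices to choose $q>1$ with $(q-1)C_2<c_2$, and then $r'$
small.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ssec:proof}

The sets $U$ and $\cT$ are disjoint, and together with $N\setminus\cT$ and $D$ they
cover $E$. By Lemmas \ref{lem:low} and \ref{lem:high},
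\[
0\le\bbE_{\phi_*}[\tau]-v(\phi_*)-\Theta_\e\le2e^{-c/\e}(\bar v+\Theta_\e).
\]
With Proposition \ref{prop:well}, this proves \eqref{eq:general}.

Take $\rho_0$ and $r$ small enough for Proposition \ref{prop:well} to apply to
every minimum outside $\cM_l$ in place of $\phi_*$. For a trap $\phi$, it gives
$\sup G\one_{U_\phi}\le Ce^{\Delta(\phi)/\e}$. If $\Delta(\phi)<\Delta(\phi_*)$ for
all traps, then $\Theta_\e\le e^{-c/\e}T_\e(\phi_*)$, and \eqref{eq:EK} follows.
\qed

\begin{remark}
The term $\Theta_\e$ cannot be omitted in general. Take Neumann boundary
conditions. Let $V$ have exactly five critical points $a_1<b_1<a_2<b_2<a_3$, all
non-degenerate, with
\[
V(a_1)<V(a_2)<V(a_3)<V(b_2)<V(b_1),
\]
and let $\gamma\pi^2>\kappa$. The derivative $k$ of a stationary point $\psi$
vanishes at $0$ and $1$ and solves $-\gamma k''+V''(\psi)k=0$, so $k=0$ by the
Poincar\'e inequality. The stationary points are thus the five constants,
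Assumptions \ref{hyp:S} hold, and $\phi_i=a_i$.

Take $l=1$ and $l_0=3$. By the Poincar\'e--Wirtinger inequality, $S\ge V(b_1)$ on
the functions with mean $b_1$. Hence
$\hS(\phi_2,\cM_1)=\hS(\phi_3,\cM_1)=V(b_1)$, and $\phi_2$ and $\phi_3$ lie in the
same valley. Proposition \ref{prop:well}, applied to $\phi_2$, gives
\[
\bbE_{\phi_3}[\tau]\ge G\one_{U_{\phi_2}}(\phi_3)
=T_\e(\phi_2)\big(1+O(\sqrt\e)\big).
\]
This exceeds $T_\e(\phi_3)$ by a factor of order $e^{(V(a_3)-V(a_2))/\e}$.
\end{remark}

\end{document}
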